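\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\HP}{H_{\mathrm{P}}}
\newcommand{\HF}{H^{(\mathrm{F})}}
\newcommand{\Hk}[1]{H^{(1)}_{#1}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\So}{\mathscr{S}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
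\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\nl}{\nu_{\mathrm{loc}}}
\newcommand{\nf}{\nu_{\infty}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diff}{\,\mathrm{d}}

\title[Wave operators for Pauli Hamiltonians with AB fluxes]{Sharp $L^p$ bounds for the wave operators of Pauli Hamiltonians with Aharonov-Bohm fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the planar Pauli operator with finitely many Aharonov-Bohm fluxes in arbitrary position. For every self-adjoint realization we determine exactly the exponents $p\in[1,\infty]$ for which the wave operators are bounded in $L^p$. The answer depends only on the singularities allowed at the fluxes and on the decay rates of the zero modes. No realization has positive eigenvalues. Dispersive and Strichartz estimates follow.
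\end{abstract}

\maketitle

\section{Introduction}

An electron confined to a plane which is pierced by $N\geq1$ infinitely thin solenoids is governed by the Pauli operator
\begin{equation}\label{eq:Pauli}
\HP=\big(\boldsymbol{\sigma}\cdot(-i\nabla+\Av)\big)^2,\qquad \Av(x)=\sum_{j=1}^N\alpha_j\,\frac{(x-x_j)^\perp}{|x-x_j|^2},\qquad\alpha_j\in(0,1).
\end{equation}
Boundary conditions at the poles $x_j$ are needed to turn \eqref{eq:Pauli} into a self-adjoint operator $H$. For $N=1$, Borrelli, Correggi and Fermi \cite{BCF24} classified these conditions. They proved that the wave operators
\[
\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{it\Delta}
\]
always exist and are asymptotically complete in $L^2$, and they left open the question of embedded eigenvalues. The spinless Aharonov-Bohm (AB) operator is treated in \cite{Ru83,AT98,DS98,PR11} for one flux and in \cite{CF24} for several.

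We are interested in the $L^p$ version of this result, which transfers to $H$ the estimates known for functions of $-\Delta$. For short-range potentials and point interactions in the plane, the admissible exponents depend on the zero-energy resonances \cite{CMY19,Ya20a,Ya20b}. For AB fields, the $L^p$ bounds we are aware of concern scale-invariant operators with one pole. Intertwining operators at fixed magnetic potential are estimated in \cite{FSWZZ24}. The closest work is that of D'Ancona, Gao and Zhang \cite{DGZ26}, who found the sharp range, also with power weights, for the Friedrichs and Krein realizations of the spinless one-flux operator. For several fluxes and the Friedrichs realization, the resolvent is expanded at low energy in \cite{CDY24}. In the same setting Yang and Zhang \cite{YZ26} proved Strichartz estimates when no three poles are collinear, and remarked that this hypothesis may be dropped.

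Our main goal is to find the exact range of $p$ for any number and position of the fluxes and for any realization, with no assumption at zero energy (\S\ref{sec:spec}). The boundary conditions may couple different spins, angular momenta and poles (\S\ref{sec:ext}). We then work out some distinguished cases (\S\ref{sec:cases}). They show that for $N\geq2$ the total flux can obstruct boundedness even when all local singularities are weak.

The main difficulty is at high energy. There, a wave diffracted by two poles near the forward direction is as large in $L^p$ as the incident wave. We use a multiple-diffraction series of the kind introduced by \v S\v tov\'\i\v cek \cite{St89,St94} (see also \cite{GS04}). We incorporate general boundary conditions into it, prove that it converges at large real energies, and dominate its terms by maximal functions and an operator of Hardy-Hilbert type.

\section{Main Results}

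We identify $\R^2$ with $\C$ and write $L^p=L^p(\R^2;\C^2)$. The poles are distinct, $X:=\{x_1,\dots,x_N\}$, and $\Phi:=\sum_j\alpha_j$ is the total flux. Polar coordinates centered at $0$ and at $x_j$ are denoted by $(r,\theta)$ and $(r_j,\theta_j)$. On $\R^2\setminus X$ the operator $\HP$ acts as $(-i\nabla+\Av)^2$ on each spin component.

\subsection{Self-adjoint extensions}\label{sec:ext}
Let $P_j(x):=\exp\big(-i\int_{[x_j,x]}\Av\big)$. The $j$-th flux does not contribute to this line integral. Near $x_j$ the function $P_j$ is smooth and conjugates $\HP$ to the one-flux operator.

A \emph{channel} is a triple $a=(j,\ell,s)$ with $\ell\in\{0,-1\}$ and $s\in\{\uparrow,\downarrow\}$. We put $\nu_a:=|\ell+\alpha_j|$. If $\psi$ and $\HP\psi$ are locally square integrable, then, as $r_j\to0$,
\[
\int_0^{2\pi}\overline{P_j}\,\psi_s\,\frac{e^{-i\ell\theta_j}}{\sqrt{2\pi}}\diff\theta_j
=2^{\nu_a-1}\Gamma(\nu_a)\,q_a\,r_j^{-\nu_a}+\frac{q'_a\,r_j^{\nu_a}}{2^{\nu_a}\Gamma(1+\nu_a)}+o(r_j)
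\]
for some $q,q'\in\C^{4N}$ (see \cite{BCF24,CF24}). The boundary form of $\HP$ is the standard symplectic form in $(q,q')$. Hence the self-adjoint extensions of $\HP$ from $C_c^\infty(\R^2\setminus X;\C^2)$ are given by the conditions
\begin{equation}\label{eq:bc}
q\in V,\qquad\Pi q'=\beta q .
\end{equation}
Here $V\subseteq\C^{4N}$ is a subspace, $\Pi$ is the orthogonal projection onto $V$, and $\beta$ is a Hermitian operator on $V$. The Friedrichs realization $\HF$ has $V=\{0\}$. The operators $\HP^{(\beta)}$ of \cite{BCF24} have $N=1$ and $V=\C^4$.

From now on $H$ is any of these extensions. We call $\psi$ \emph{admissible} if $\psi,\HP\psi\in L^2_{\mathrm{loc}}$ and \eqref{eq:bc} holds.

\subsection{Spectral and scattering properties}\label{sec:spec}
We start with the $L^2$ theory.

\begin{theorem}[Spectrum and completeness]\label{thm:L2}\mbox{}\\
The wave operators $\Omega_\pm$ exist, and $\Omega_\pm\Omega_\pm^*=\mathbf 1_{(0,\infty)}(H)$. In particular, $\sigma_{\mathrm{ac}}(H)=[0,\infty)$, $\sigma_{\mathrm{sc}}(H)=\varnothing$, and $H$ has no positive eigenvalues. The eigenfunctions of $H$ span a finite-dimensional space.
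\end{theorem}

Existence and completeness also follow from \cite{CF24} and the Kato-Birman theory, and positive eigenvalues are excluded by an argument of Rellich type. We include a proof because it uses the construction that we need for $p\neq2$.

Set $\mu_m:=|m+\Phi|$ for $m\in\Z$. For large $r$ we have $\Av=\Phi\nabla\theta+\nabla\chi$, with $\chi(x):=\sum_j\alpha_j\arg(1-x_j/x)=O(1/r)$.

\begin{definition}[Zero modes and critical exponent]\mbox{}\\
A \emph{zero mode} is an admissible solution $u\neq0$ of $\HP u=0$ which is bounded at infinity. For large $r$ it has the form $e^{-i\chi}\sum_mc_m\,r^{-\mu_m}e^{im\theta}$ with $c_m\in\C^2$, and its \emph{decay rate} is $\mu(u):=\min\{\mu_m\,|\,c_m\neq0\}$. A channel $a$ is \emph{active} if $q_a\neq0$ for some $q\in V$. We set
\begin{gather*}
\nl:=\max\big(\{0\}\cup\{\nu_a\,|\,a\text{ active}\}\big),\\
\nf:=\max\big(\{0\}\cup\{\min(\mu(u),2-\mu(u))\,|\,u\text{ zero mode}\}\big),\\
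p_*:=2/\max(\nl,\nf)\in[2,\infty].
\end{gather*}
\end{definition}

A zero mode is a resonance if $\mu(u)\leq1$ and an eigenfunction otherwise. We say that $\Omega_\pm$ is bounded in $L^p$ if $\|\Omega_\pm f\|_p\leq C\|f\|_p$ for all $f\in L^2\cap L^p$. Our main result is the following.

\begin{theorem}[Sharp $L^p$ range]\label{thm:Lp}\mbox{}\\
Let $H$ be any self-adjoint realization of \eqref{eq:Pauli} and let $1\leq p\leq\infty$. Each of $\Omega_+$ and $\Omega_-$ is bounded in $L^p$ if and only if
\[
1<p<p_*\qquad\text{or}\qquad p=2 .
\]
\end{theorem}

\subsection{Distinguished extensions and dispersive estimates}\label{sec:cases}

\begin{corollary}[Explicit ranges]\label{cor:cases}\mbox{}
\begin{enumerate}[i)]
\item For $H=\HF$ and any configuration of fluxes, the range is $1<p<\infty$.
\item For $N=1$ the range is $1<p<2/\nl$. For every $\HP^{(\beta)}$ with $\beta$ a Hermitian $4\times4$ matrix, it is $1<p<2/\max(\alpha_1,1-\alpha_1)$.
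\item Let $V$ be spanned by the channels $(j,0,\downarrow)$, $1\leq j\leq N$, and let $\beta=0$. If $\Phi$ is an integer, the range is $1<p\leq2$. If $\Phi>1$ has fractional part $\phi\neq0$, then $p_*=2/\max(\alpha_1,\dots,\alpha_N,\phi,1-\phi)$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Dispersive and Strichartz estimates]\label{cor:disp}\mbox{}\\
Let $2\leq p<p_*$. For every bounded Borel function $F$,
\[
\|F(H)P_{\mathrm{ac}}(H)\|_{L^{p'}\to L^p}\leq C\,\|F(-\Delta)\|_{L^{p'}\to L^p}.
\]
In particular, $\|e^{-itH}P_{\mathrm{ac}}(H)\|_{L^{p'}\to L^p}\leq C|t|^{2/p-1}$. Moreover, $\|e^{-itH}P_{\mathrm{ac}}(H)f\|_{L^{\tilde p}(\R;L^p)}\leq C\|f\|_2$ if $1/\tilde p+1/p=1/2$.
\end{corollary}

\begin{remark}[Comparison with earlier results]\mbox{}\\
For $N=1$ and the Krein realization, Corollary \ref{cor:cases} agrees with \cite[Thm.~1.5]{DGZ26}. For integer $\Phi$, the only zero modes which restrict $p$ are those with $\mu(u)=1$, as in \cite{Ya20a,Ya20b}. For $\HF$, Corollary \ref{cor:disp} contains the Strichartz estimates of \cite{YZ26}, with collinear poles allowed, and adds decay at fixed time. We make no claim about the $L^1\to L^\infty$ decay.
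\end{remark}

\section{Proofs}
We construct the generalized eigenfunctions in two ways: at bounded energies by a reduction to a disc (\S\ref{sec:low}), and at high energies by a series (\S\ref{sec:series}). The series is estimated in $L^p$ in \S\ref{sec:high}, and sharpness is proved in \S\ref{sec:sharp}. Three lemmas of harmonic analysis are postponed to Appendix \ref{app}. Constants may depend on $H$ and $p$.

\subsection{Preliminaries}
The antiunitary map $\psi(x)\mapsto\overline{\psi(\bar x)}$ exchanges $\Omega_+$ and $\Omega_-$. It turns $H$ into a realization with poles $\bar x_j$ and the same $\nl,\nf$. So we only consider $\Omega:=\Omega_-$. After a dilation we may assume $X\subset\DD_{1/2}$, where $\DD_R:=\{r<R\}$.

We write $\xi=ke^{i\omega}$. For a function $\psi(x,\xi)$ with scalar or $2\times2$ matrix values, we put
\[
\Op(\psi)f(x):=\frac1{2\pi}\int\psi(x,\xi)\,\hat f(\xi)\diff\xi,
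\]
where $\hat f$ is the unitary Fourier transform. Let $\cE$ be the finite set of directions of the vectors $x_j-x_{j'}$, $j\neq j'$. Let $\So$ consist of the $f$ with $\hat f\in C_c^\infty(\{k>0,\ \omega\notin\cE\})$. This space is a core for $-\Delta$, and it is dense in $L^2\cap L^p$ for $1<p<\infty$. It is therefore enough to prove upper bounds on $\So$.

We use two known facts.

\smallskip
\noindent(K1) For $\alpha\in\R$ let
\[
\psi^{\mathrm{AB}}_\alpha(x,\xi):=\sum_{m\in\Z}e^{-i\pi|m+\alpha|/2}J_{|m+\alpha|}(kr)\,e^{im(\theta-\omega-\pi)}.
\]
Then $\Op(\psi^{\mathrm{AB}}_\alpha)$ is the wave operator $\Omega_-$ of the spinless Friedrichs Hamiltonian with one flux $\alpha$ at the origin, and it is bounded in $L^p$ for $1<p<\infty$. See \cite{Ru83} and \cite[Prop.~2.1, Cor.~1.4]{DGZ26}.

\smallskip
\noindent(K2) The diamagnetic inequality $|e^{-t\HF}f|\leq e^{t\Delta}|f|$ holds \cite{MOR04}. By \cite[Thm.~3.1]{DOS02}, Mikhlin functions of $\HF$ are therefore bounded in $L^p$ for $1<p<\infty$. Fix a smooth partition of unity $\varphi_\lambda(k)=\varphi(k/\lambda)$, $\lambda\in2^\Z$, with $\operatorname{supp}\varphi\subset[1/2,2]$. Khinchine's inequality and duality give, for any finite set of $\lambda$'s,
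\begin{equation}\label{eq:LP}
\Big\|\sum_\lambda\varphi_\lambda\big(\sqrt{\HF}\big)g\Big\|_p\lesssim\Big\|\Big(\sum_\lambda\big|\varphi_\lambda\big(\sqrt{\HF}\big)g\big|^2\Big)^{1/2}\Big\|_p .
\end{equation}

The diamagnetic inequality also gives $\dom(\HF)\subset L^\infty$. An element of $\dom(H)$ differs from one of $\dom(\HF)$ by cut-off multiples of $P_jK_{\nu_a}(r_j)e^{i\ell\theta_j}$ with $a$ active. Hence every admissible $\psi$ satisfies
\begin{equation}\label{eq:local}
|\psi(x)|\lesssim\varrho(x)\big(\|\psi\|_{L^2(\DD_3)}+\|\HP\psi\|_{L^2(\DD_3)}\big)\quad\text{on }\DD_2,\qquad\varrho(x):=1+\operatorname{dist}(x,X)^{-\nl}.
\end{equation}

Let $[\,\cdot\,]$ denote the representative of an angle in $[0,2\pi)$. The plane wave transported along straight lines from infinity is
\[
\psi^0(x,\xi):=e^{ix\cdot\xi}P(x,\omega),\qquad P(x,\omega):=\prod_je^{-i\alpha_j([\theta_j-\omega]-\pi)},
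\]
where the $j$-th factor is omitted if $x=x_j$. It solves $\HP\psi^0=k^2\psi^0$ away from the half-lines $\theta_j=\omega$. By Lemma \ref{lem:geo}, $\Op(\psi^0)$ is bounded in $L^p$ for $1<p<\infty$.

\begin{lemma}[Identification of $\Omega$]\label{lem:id}\mbox{}\\
For $k$ in an open interval $I$ and $\omega\notin\cE$, let the columns of $\psi(\cdot,\xi)$ be admissible solutions of $\HP\psi=k^2\psi$. Assume that
\[
\psi=\psi^{\mathrm{in}}+\sum_\gamma e^{ikR_\gamma(x)}b_\gamma(x,\xi),\qquad R_\gamma(x)\geq|x|-1,\qquad\sum_\gamma\sum_{l\leq2}|\partial_k^lb_\gamma|\lesssim\varrho(x),
\]
locally uniformly in $\xi$, where $\psi^{\mathrm{in}}$ is either $\psi^0$ or $\mathbf 1_{r>2}\,e^{-i\chi}\psi^{\mathrm{AB}}_\Phi$. If $f\in\So$ and $\operatorname{supp}\hat f\subset\{k\in I\}$, then $\Omega f$ exists and equals $\Op(\psi)f$.
\end{lemma}

\begin{proof}
Two integrations by parts in $k$ show that $\|\Op(\psi)f\|_2\lesssim\|\hat f\|_{C^2}$ when $\hat f$ has fixed support. By superposition, $\Op(\psi)f\in\dom(H)$ and $H\Op(\psi)f=\Op(\psi)(-\Delta f)$. Thus $e^{-itH}\Op(\psi)f=\Op(\psi)e^{it\Delta}f$. It remains to prove that $(\Op(\psi)-1)e^{it\Delta}f\to0$ as $t\to-\infty$.

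The same integrations by parts bound the contribution of $\sum_\gamma$ by $C\varrho(x)(|x|+|t|)^{-2}$, which tends to $0$ in $L^2$. For the second choice of $\psi^{\mathrm{in}}$ we conclude by (K1), since $\mathbf 1_{r>2}e^{-i\chi}\to1$ at infinity.

For $\psi^{\mathrm{in}}=\psi^0$ we must estimate $\int e^{i(x\cdot\xi+|t|k^2)}(P-1)\hat f\diff\xi$. If $|x|\leq c|t|$ with $c$ small, integration by parts in $k$ gives $O(|t|^{-\infty})$. If $|x|\geq c|t|$, we split the integral smoothly into parts with $\cos(\theta-\omega)\geq1/4$ and $\cos(\theta-\omega)\leq1/2$. The first part is $O(|x|^{-\infty})$ for the same reason. In the second, $P$ is smooth in $\omega$, uniformly in $x$, and $P-1=O(1/|x|)$ at the stationary direction $\omega=\theta+\pi$. By stationary phase this part is $O(|x|^{-2})$. The $L^2$ norm of the integral is thus $O(1/|t|)$.
\end{proof}

\subsection{Bounded energies}\label{sec:low}
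Fix any $k_0\geq1$, and set
\[
\Sigma:=\{0<|k|\leq k_0,\ |\arg k|\leq\delta_0\},\qquad z_0:=8k_0,\qquad h_m:=k_0^{\mu_m}/\Gamma(1+\mu_m),
\]
with $\delta_0>0$ small. For $\mu\in\{\mu_m\}$ with $\mu>1$, and $z$ in a bounded part of the right half-plane, the power series of the Hankel function \cite[Ch.~10]{OLBC10} gives
\[
\Hk{\mu}(z)=-\tfrac i\pi\,\Gamma(\mu)(z/2)^{-\mu}\big(1+O(|z|^2/\mu)\big)
\]
uniformly in $\mu$. Moreover, $\Hk{\mu}$ has no positive zeros. Using also the small-argument asymptotics for $\mu\leq1$, we get, for $k\in\Sigma$ and all $m$,
\begin{equation}\label{eq:hankel}
|\Hk{\mu_m}(k)|^{-1}\lesssim h_m|k|^{\min(\mu_m,2)},\qquad
|\Hk{\mu_m}(kr)|\lesssim r^{-\mu_m}|\Hk{\mu_m}(k)|\quad\text{if }1\leq r\leq4z_0/|k|.
\end{equation}
We also have $|J_{\mu_m}(kr)|\lesssim(r/2)^{\mu_m}h_m$ for $r\leq3$.

Let $\Lambda_m(k):=-k\,\partial_k\Hk{\mu_m}(k)/\Hk{\mu_m}(k)$ and $\Lambda_m(0):=\mu_m$. Then $\Lambda_m(k)-\mu_m=O(|k|^2)$ uniformly for $\mu_m>1$. As $k\to0$ in $\Sigma$,
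\begin{equation}\label{eq:DtN}
\Lambda_m(k)-\mu_m\sim
\begin{cases}
-1/\log k,&\mu_m=0,\\
C_m\,k^{2\mu_m}\ \text{ with }C_m\neq0,&0<\mu_m<1,\\
k^2\log k,&\mu_m=1,\\
-k^2/(2\mu_m-2),&\mu_m>1.
\end{cases}
\end{equation}

Let $Q$ be the closed form of $\HP$ on $\DD_1$, with the conditions \eqref{eq:bc} at the poles and the magnetic Neumann condition on $\partial\DD_1$. Its domain $\cQ$ is a Hilbert space, namely the magnetic Sobolev space enlarged by $\dim V$ singular functions supported near $X$. It embeds compactly in $L^2(\DD_1)$ and has traces in $H^{1/2}(\partial\DD_1)$. We put
\[
u_m=\tr_mu:=\int_0^{2\pi}(e^{i\chi}u)(e^{i\theta})\,\frac{e^{-im\theta}}{\sqrt{2\pi}}\diff\theta,\qquad
\fa_k(v,u):=Q(v,u)-k^2\langle v,u\rangle+\sum_m\Lambda_m(k)\,v_m^*u_m .
\]
Let $\cA_k$ be the bounded operator on $\cQ$ which represents $\fa_k$. It is a compact perturbation of a coercive operator, hence Fredholm of index zero. It is holomorphic in $k$ and tends to the self-adjoint operator $\cA_0$ in norm as $k\to0$. The nonzero elements of $Z:=\ker\cA_0$ are the restrictions of the zero modes.

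When $\cA_k$ is invertible we define
\begin{gather*}
F_m:=\Hk{\mu_m}(k)^{-1}\tr_m^*,\qquad\psi_m(k):=-i\sqrt{8/\pi}\;\cA_k^{-1}F_m:\C^2\to\cQ,\\
t_{nm}(k):=\big((2\pi)^{-1/2}\tr_n\psi_m(k)-\delta_{nm}J_{\mu_m}(k)\big)/\Hk{\mu_n}(k).
\end{gather*}
We extend $\psi_m$ to $r>1$ by
\begin{equation}\label{eq:ext}
\psi_m=e^{-i\chi}\Big(J_{\mu_m}(kr)\,e^{im\theta}+\sum_nt_{nm}(k)\,\Hk{\mu_n}(kr)\,e^{in\theta}\Big).
\end{equation}
The Wronskian of $J_\mu(z)$ and $\Hk{\mu}(z)$ is $2i/(\pi z)$, so the Cauchy data match on $\partial\DD_1$. Thus $\psi_m$ is an admissible solution of $\HP\psi_m=k^2\psi_m$ on $\R^2\setminus X$.

\begin{lemma}[Threshold behavior]\label{lem:thr}\mbox{}\\
If $\delta_0$ is small, then $\cA_k$ is invertible for $k\in\Sigma$, and
\[
\|\psi_m(k)\|_\cQ\lesssim h_m|k|^{-\nf},\qquad|t_{nm}(k)|\lesssim h_nh_m .
\]
The component of $\psi_m(k)$ orthogonal to $Z$ is bounded. If $\nf>0$, there is an $m$ such that, as $k\to0^+$, $\|\psi_m(k)\|_\cQ\gtrsim k^{-\nf}$ when $\nf<1$, and $\|\psi_m(k)\|_\cQ\gtrsim|k\log k|^{-1}$ when $\nf=1$.
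\end{lemma}

\begin{proof}
For $k>0$ we have $\operatorname{Im}\Lambda_m(k)=-\frac2\pi|\Hk{\mu_m}(k)|^{-2}<0$. So $\cA_ku=0$ forces $u_m=0$ for all $m$. The extension of $u$ by zero then solves $\HP u=k^2u$ on the connected set $\R^2\setminus X$. Solutions are real-analytic there, so $u=0$. Thus $\cA_k$ is invertible near the positive axis, and it remains to study $k\to0$ in $\Sigma$.

Let $\mu^{(1)}<\dots<\mu^{(M)}$ be the distinct values of $\mu_m$ in $[0,1]$, so that $M\in\{1,2\}$. Consider the decreasing subspaces
\begin{gather*}
Z_0:=\cQ,\qquad Z_l:=\{u\in Z\,|\,u_m=0\text{ if }\mu_m<\mu^{(l)}\}\quad(1\leq l\leq M),\\
Z_{M+1}:=\{u\in Z\,|\,u_m=0\text{ if }\mu_m\leq1\},\qquad Z_{M+2}:=\{0\},
\end{gather*}
and let $\cN_l:=Z_l\ominus Z_{l+1}$. Note that $Z_1=Z$. Put $\varepsilon_0:=1$, $\varepsilon_{M+1}:=k^2$, and $\varepsilon_l:=\Lambda_m(k)-\mu_m$ where $\mu_m=\mu^{(l)}$. By \eqref{eq:DtN} we have $\varepsilon_{l+1}=o(\varepsilon_l)$ and, uniformly for unit vectors $v\in\cN_l$ and $u\in\cQ$,
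\[
\frac{\fa_k(v,u)}{\varepsilon_l}\longrightarrow
\begin{cases}
\fa_0(v,u),&l=0,\\
\sum_{\mu_m=\mu^{(l)}}v_m^*u_m,&1\leq l\leq M,\\
-\langle v,u\rangle-\sum_{\mu_m>1}v_m^*u_m/(2\mu_m-2),&l=M+1.
\end{cases}
\]
Each limit vanishes for $u\in Z_{l+1}$ and is invertible on $\cN_l$.

Let $\Xi:=\bigoplus_l\varepsilon_l$ on $\cQ=\bigoplus_l\cN_l$. We have shown that $\Xi^{-1}\cA_k$ converges to an invertible block triangular operator. We also have $\fa_k(u,v)=O(\varepsilon_l)$ for $v\in\cN_l$. So the off-diagonal blocks of $|\Xi|^{-1/2}\cA_k|\Xi|^{-1/2}$ tend to zero, while its diagonal blocks have uniformly bounded inverses. For small $k$, therefore, $\cA_k$ is invertible and
\begin{equation}\label{eq:graded}
\|\cA_k^{-1}F\|\asymp\|\Xi^{-1}F\|\quad\text{for all }F\in\cQ,\qquad\big\|\,|\Xi|^{1/2}\cA_k^{-1}|\Xi|^{1/2}\big\|\lesssim1 .
\end{equation}

We now estimate the component of $F_m$ in $\cN_l$. For $l=0$ it is $O(h_m)$.

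For $1\leq l\leq M$ it vanishes unless $\mu^{(l)}$ is a decay rate and $\mu_m\geq\mu^{(l)}$. In that case it is $O\big(h_m|\Hk{\mu^{(l)}}(k)|^{-1}\big)$, and this order is attained for some $m$ with $\mu_m=\mu^{(l)}$. By \eqref{eq:DtN}, $|\Hk{\mu^{(l)}}(k)|^{-2}\lesssim|\varepsilon_l|$. Moreover, $|\varepsilon_l\Hk{\mu^{(l)}}(k)|^{-1}$ is comparable to $|k|^{-\mu^{(l)}}$ if $\mu^{(l)}<1$, and to $|k\log k|^{-1}$ if $\mu^{(l)}=1$.

For $l=M+1$, assume $\cN_l\neq\{0\}$ and let $\mu>1$ be the least decay rate of an eigenfunction. The component vanishes unless $\mu_m\geq\mu$, so it is $O(h_m|k|^{\min(\mu,2)})$. If $\mu<2$, this order is attained for some $m$.

Consequently $\||\Xi|^{-1/2}F_m\|\lesssim h_m$, and $\|\Xi^{-1}F_m\|$ satisfies the upper and lower bounds claimed for $\psi_m$. The first relation in \eqref{eq:graded} transfers these bounds to $\psi_m$. The second gives $\||\Xi|^{1/2}\psi_m\|\lesssim h_m$. This bounds the component in $\cN_0=Z^\perp$, and it yields
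\[
|t_{nm}|\lesssim\big\||\Xi|^{-1/2}F_n\big\|\,\big\||\Xi|^{1/2}\psi_m\big\|+\delta_{nm}h_m^2\lesssim h_nh_m .\qedhere
\]
\end{proof}

\begin{proposition}[Bounded energies]\label{prop:low}\mbox{}\\
The wave operator exists, and $\Omega=\Op(\psi)$ on $\So$, where
\begin{equation}\label{eq:psilow}
\psi(x,\xi):=\sum_me^{-i\pi\mu_m/2}\,e^{-im(\omega+\pi)}\,\psi_m(x;k).
\end{equation}
If $\zeta\in C_c^\infty([0,\infty))$ and $1<p<p_*$, then $\Omega\,\zeta(|\nabla|)$ is bounded in $L^p$.
\end{proposition}

\begin{proof}
Choose $k_0$ with $\operatorname{supp}\zeta\subset[0,k_0)$. Let $\zeta_0\in C_c^\infty([0,2z_0))$ equal $1$ on $[0,z_0]$. We split $\psi$ into four parts. Bounds on $\Sigma$ imply the same bounds for all derivatives $(k\partial_k)^l$ on $\operatorname{supp}\zeta$, by Cauchy's estimates. Derivatives in $\omega$ only produce powers of $m$, which are harmless because $h_m$ decays superexponentially.

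\emph{The region $r\leq2$.} Lemma \ref{lem:thr}, \eqref{eq:hankel} and Parseval's identity give $\|\psi_m\|_{L^2(\DD_3)}\lesssim2^{\mu_m}h_m|k|^{-\nf}$. By \eqref{eq:local} and Lemma \ref{lem:dil}\,i), this part of $\Op(\psi\zeta)$ has integral kernel $O\big(\varrho(x)(1+|y|)^{\nf-2}\big)$. For $1<p<p_*$ the first factor is in $L^p(\DD_2)$ and the second is in $L^{p'}$.

\emph{The terms $J_{\mu_m}$ in $r>2$.} They add up to $\mathbf 1_{r>2}e^{-i\chi}\psi^{\mathrm{AB}}_\Phi$, and (K1) applies.

\emph{The Hankel terms in $r>2$, multiplied by $\zeta_0(kr)$.} For $|k|r\leq4z_0$, Lemma \ref{lem:thr} and \eqref{eq:hankel} give
\[
\sum_n\big|t_{nm}\Hk{\mu_n}(kr)\big|\lesssim h_m\sum_{\mu_n<\nf}\big|\Hk{\mu_n}(kr)\big|+h_m|k|^{-\nf}\sum_{\mu_n\geq\nf}r^{-\mu_n}\lesssim h_m(|k|r)^{-\nf}.
\]
So Lemma \ref{lem:dil}\,i) applies with $\nu=\nf$.

\emph{The Hankel terms in $r>2$, multiplied by $1-\zeta_0(kr)$.} For $\operatorname{Re}z>0$, Hankel's integral reads
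\[
\big|z^{1/2}e^{-iz}\Hk{\mu}(z)\big|=\frac{\sqrt{2/\pi}}{\Gamma(\mu+1/2)}\,\Big|\int_0^\infty e^{-y}y^{\mu-1/2}\Big(1+\frac{iy}{2z}\Big)^{\mu-1/2}\diff y\Big| .
\]
Let $|z|\geq z_0/2$ and $\mu=\mu_n\geq1/2$. Replacing the bracket by $1+y/z_0$, we bound the right side by
\[
CK_{\mu}(z_0/2)\lesssim\Gamma(1+\mu)(4/z_0)^\mu=2^{-\mu_n}/h_n .
\]
For the finitely many other orders it is bounded too. By Lemma \ref{lem:dil}\,ii), $\Op\big((1-\zeta_0(kr))\Hk{\mu_n}(kr)\big)$ has norm $O(2^{-\mu_n}/h_n)$ in $L^p$. By Mikhlin's theorem, the multiplier $\zeta(k)t_{nm}(k)e^{-im\omega}$ has norm $O\big((1+m^2)h_nh_m\big)$. The sum over $n,m$ converges.

The pointwise bounds just obtained also verify the hypotheses of Lemma \ref{lem:id} on $I=(0,k_0)$, with a single $R_\gamma=|x|$. Since $k_0$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Let $g\in L^2$ be supported in $\DD_1$, and regard it as a functional on $\cQ$. For $k\in\Sigma$ with $\operatorname{Im}k>0$, the restriction of $(H-k^2)^{-1}g$ to $\DD_1$ is $\cA_k^{-1}g$. This is continuous up to $k>0$. For $k>0$ and $u:=(\cA_k^*)^{-1}g$ we have
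\[
\operatorname{Im}\langle g,\cA_k^{-1}g\rangle=-\operatorname{Im}\fa_k(u,u)=\frac2\pi\sum_m\frac{|u_m|^2}{|\Hk{\mu_m}(k)|^2}=\frac14\sum_m|\langle\psi_m(k),g\rangle|^2 .
\]
Stone's formula and \eqref{eq:psilow} now give
\[
\|\mathbf 1_{(0,\infty)}(H)g\|_2^2=\frac1{2\pi}\int_0^\infty\sum_m|\langle\psi_m(k),g\rangle|^2\,k\diff k=\|\Omega^*g\|_2^2 .
\]
The initial dilation can be chosen to put any given compact set inside $\DD_1$. So this identity holds for a dense set of $g$, and $\Omega\Omega^*=\mathbf 1_{(0,\infty)}(H)$. Finally, $\ker H\simeq Z_{M+1}$ is finite-dimensional. There are at most $4N$ negative eigenvalues, because the minimal operator is non-negative with deficiency indices $(4N,4N)$.
\end{proof}

\subsection{Multiple diffraction}\label{sec:series}
In this subsection $|k|\geq1$, $|\arg k|\leq\delta_0$ with $\delta_0$ small, and $\kappa:=-ik$.

\subsubsection*{Boundary conditions}
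Let $\kappa^\nu:=\operatorname{diag}(\kappa^{\nu_a})$ and $L(\kappa):=\operatorname{diag}\big(\frac{\pi\kappa^{2\nu_a}}{2\sin\pi\nu_a}\big)$, and set
\[
T(k):=\kappa^\nu\,\Pi\,\big(\beta+\Pi L(\kappa)\Pi\big)^{-1}\,\Pi\,\kappa^\nu,
\]
with the inverse taken on $V$. Since $-\operatorname{Im}\langle q,(\beta+L(\kappa))q\rangle\gtrsim|\kappa^\nu q|^2$ for $q\in V$, the matrix $T(k)$ is holomorphic and bounded. Its rows in the inactive channels vanish.

Suppose that, for some $c\in\C^{4N}$, the component of a function in each channel $a$ is
\begin{equation}\label{eq:localform}
c_a\,I_{\nu_a}(\kappa r_j)+(T(k)c)_a\,K_{\nu_a}(\kappa r_j).
\end{equation}
Then $q=\kappa^{-\nu}Tc$ and $q'=\kappa^\nu c-L(\kappa)q$, so \eqref{eq:bc} holds.

\subsubsection*{Diffraction at one pole}
Let $\cC$ be the curve $\sinh(\tau/2)\in e^{i\pi/8}\R$ through $0$, oriented from left to right. It is the smooth Lipschitz graph $\tan(\operatorname{Im}\tau/2)=\tan(\pi/8)\tanh(\operatorname{Re}\tau/2)$, and $|\operatorname{Im}\tau|<\pi/4$ on it. For $d>0$ and $\tau\in\cC$ we have
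\begin{equation}\label{eq:E}
E_d(\tau):=e^{ikd(\cosh\tau-1)},\qquad|E_d(\tau)|\leq e^{-c|k|d\,|\sinh(\tau/2)|^2}.
\end{equation}
Define
\[
v_j(\tau,\vartheta):=\frac{\sin\pi\alpha_j}{\pi}\,\frac{e^{\alpha_j\tau}}{e^{\tau+i\vartheta}-1},\qquad
(\cV_{j,\vartheta}G)(\tau):=\int_\cC v_j(\tau-\tau',\vartheta)\,G(\tau')\diff\tau' .
\]
Let $\tau,\tau'\in\cC$, $0<|\vartheta|\leq\pi$ and $z:=\tau-\tau'+i\vartheta$. Then $|z|\asymp|\tau-\tau'|+|\vartheta|$, and
\begin{equation}\label{eq:cauchy}
v_j(\tau-\tau',\vartheta)=\frac{\sin\pi\alpha_j}\pi\Big(\frac1z-\frac1{z+2\pi i}\Big)+O\big((1+|z|)^{-2}\big).
\end{equation}
By the boundedness of the Cauchy integral on Lipschitz graphs \cite{CMM82}, the operators $\cV_{j,\vartheta}$ are bounded in $L^{1/\eta}(\cC)$ for $0<\eta<1$, uniformly in $\vartheta$. They have strong limits as $\vartheta\to\pm0$, and Plemelj's formula gives
\begin{equation}\label{eq:plemelj}
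\cV_{j,+0}-\cV_{j,-0}=-2i\sin\pi\alpha_j .
\end{equation}

For $0<\vartheta<2\pi$ and $\tau'\in\cC$ we claim that
\begin{multline}\label{eq:AB}
e^{-i\alpha_j(\vartheta-\pi)}e^{ikr\cosh(\tau'-i\vartheta)}+\int_\cC e^{ikr\cosh\tau}\,v_j(\tau-\tau',\vartheta)\diff\tau\\
=\sum_{m\in\Z}I_{|m+\alpha_j|}(\kappa r)\,e^{im(\vartheta-\pi)}\,e^{-(m+\alpha_j)\tau'} .
\end{multline}
For $\tau'=0$ this is the classical integral formula for $\psi^{\mathrm{AB}}_{\alpha_j}$. For $\kappa>0$ and the real contour, it follows by summing
\[
I_\mu(z)=\frac1\pi\int_0^\pi e^{z\cos y}\cos\mu y\diff y-\frac{\sin\pi\mu}{\pi}\int_0^\infty e^{-z\cosh y-\mu y}\diff y
\]
over $m$. One then deforms $\R$ to $\cC$ and continues in $k$. For small imaginary $\tau'=iy$, formula \eqref{eq:AB} is the case $\tau'=0$ at the angle $\vartheta-y$, multiplied by $e^{-i\alpha_jy}$. Both sides are holomorphic in $\tau'$ between $\cC+i(\vartheta-2\pi)$ and $\cC+i\vartheta$, which proves the claim.

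\subsubsection*{The series}
Write $x_j-x_{j'}=d_{jj'}e^{i\phi_{jj'}}$, and let $P_{jj'}:=\exp\big(-i\int_{[x_{j'},x_j]}\Av\big)$, with no contribution from the fluxes $j,j'$. A pole $x_l$ in the interior of the segment is passed on the left, so that it contributes the factor $e^{i\pi\alpha_l}$. For $\omega\notin\cE$ we look for
\begin{equation}\label{eq:ansatz}
\psi=\psi^0+\sum_ju_j,\qquad u_j(x):=P_j(x)\int_\cC e^{ikr_j\cosh\tau}\,g_j(\tau,\theta_j)\diff\tau,
\end{equation}
where the matrix-valued densities solve
\begin{align}
g_j(\tau,\theta)&=v_j(\tau,\theta-\omega)\,\psi^0(x_j,\xi)+\sum_{j'\neq j}\big(\cV_{j,\theta-\phi_{jj'}}G_{jj'}\big)(\tau)+\frac12\sum_{\ell=0,-1}e^{(\ell+\alpha_j)\tau+i\ell\theta}\,(Tc)_{j\ell},\label{eq:g}\\
c_{j\ell}&=e^{-i\ell(\omega+\pi)}\,\psi^0(x_j,\xi)+\sum_{j'\neq j}e^{-i\ell(\phi_{jj'}+\pi)}\int_\cC e^{-(\ell+\alpha_j)\tau}\,G_{jj'}(\tau)\diff\tau,\label{eq:c}\\
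G_{jj'}(\tau)&=P_{jj'}\,e^{ikd_{jj'}\cosh\tau}\,g_{j'}(\tau,\phi_{jj'}+0).\label{eq:G}
\end{align}
Note that $\frac12\int_\cC e^{ikr\cosh\tau+\nu\tau}\diff\tau=K_{|\nu|}(\kappa r)$.

Iterating \eqref{eq:g}--\eqref{eq:G} from $G=0$ expands $\sum_ju_j$ as a sum over \emph{chains} $\gamma$. A chain is a sequence of $n\geq1$ vertices, each with an entry pole and an exit pole. A vertex is either \emph{diffractive} (a factor $v_j$, with entry and exit $x_j$) or a \emph{contact} (a block $T_{j\ell,j'\ell'}$, with entry $x_{j'}$ and exit $x_j$). The exit of each vertex is joined to the entry of the next by a segment of positive length. We call these lengths $d_1,\dots,d_{n-1}$ and their sum $L_\gamma$. There are at most $C^n$ chains with $n$ vertices.

If $x_{j'}$ is the first entry and $x_j$ the last exit, the chain contributes
\begin{equation}\label{eq:chain}
\psi_\gamma(x,\xi)=P_j(x)\,e^{ik(r_j+L_\gamma)}\,B_\gamma(x,\xi)\,\psi^0(x_{j'},\xi).
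\end{equation}
For $n=1$, according to the type of the vertex, the amplitude $B_\gamma$ is
\begin{equation}\label{eq:n1}
\int_\cC E_{r_j}(\tau)\,v_j(\tau,\theta_j-\omega)\diff\tau\qquad\text{or}\qquad e^{-ikr_j}K_{|\ell+\alpha_j|}(\kappa r_j)\,e^{i\ell\theta_j}\,T_{j\ell,j'\ell'}\,e^{-i\ell'(\omega+\pi)} .
\end{equation}
For $n\geq2$ we use coordinates adapted to $\gamma$. We write $r=r_j$. The angle $\vartheta\in[-\pi,\pi]$ is $\theta_j$ measured from the direction of the last segment. The angle $\vartheta'\in[-\pi,\pi]$ is $\omega$ measured from the direction of the first segment. Finally, we put
\[
R:=r+L_\gamma,\qquad U:=r|\vartheta|\sqrt{|k|/R},\qquad Y:=|\vartheta'|\sqrt{|k|R}.
\]
The ratio of $R$ to $1+r$ lies between $1/C$ and $Cn$. Powers of $n$ will be absorbed in $C^n$.

\begin{lemma}[Amplitudes of the chains]\label{lem:chain}\mbox{}\\
Let $0<\eta<1$. There is $C$ such that, with $C_n(k):=C^nk^{-\frac14\lfloor(n-2)/N\rfloor}$, for $n\geq2$, $k\geq2$ and $l+l'\leq8$,
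\[
\big|(k\partial_k)^l(\vartheta'\partial_{\vartheta'})^{l'}B_\gamma\big|\leq C_n(k)\,Y^{\eta-1}\times
\begin{cases}
(1+U)^{-\eta},\\
R^{(1-\eta)/2}\,(1+kr)^{-1/2}\max\big(1,(kr)^{-\nl}\big).
\end{cases}
\]
The first line applies if the last vertex is diffractive, and the second if it is a contact. If one of the first $n-1$ vertices is a contact, there is an extra factor $k^{-\eta/4}$.
\end{lemma}

\begin{proof}
We prove the bounds for complex $k$ and $l=0$; Cauchy's estimates give the rest. Up to a constant of modulus one,
\[
B_\gamma=\int_\cC g^{\mathrm{out}}\;E_{d_{n-1}}\cV^{(n-1)}E_{d_{n-2}}\cdots\cV^{(2)}E_{d_1}\,g^{\mathrm{in}}\diff\tau .
\]
Here $g^{\mathrm{in}}$, $\cV^{(m)}$ and $g^{\mathrm{out}}$ come from the first, the $m$-th and the last vertex. We split each $E_d$ as $E_{d/2}E_{d/2}$ and use H\"older's inequality with exponents $1/\eta$ and $1/(1-\eta)$. By \eqref{eq:E}, the norms of $e^{|\tau|}E_{d/2}$ in these two spaces are $O(|k|^{-\eta/2})$ and $O(|k|^{-(1-\eta)/2})$.

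\emph{Interior vertices.} Call a vertex \emph{straight} if it is diffractive and its two segments have the same direction. Then $\cV^{(m)}=\cV_{j,+0}$ is bounded in $L^{1/\eta}(\cC)$. In all other cases the kernel of $\cV^{(m)}$ is $O(e^{|\tau|+|\tau'|})$, because only finitely many angles occur. So $E_{d/2}\cV^{(m)}E_{d'/2}$ has norm $O(|k|^{-1/2})$. Consecutive straight vertices advance along a line, so there cannot be $N$ of them. Hence at least $\lfloor(n-2)/N\rfloor$ interior vertices are not straight. The product of the norms is thus at most $C_n(|k|)$, and at most $C_n(|k|)|k|^{-1/4}$ if there is an interior contact.

\emph{First vertex.} If it is diffractive, then $g^{\mathrm{in}}$ and its derivatives $(\vartheta'\partial_{\vartheta'})^{l'}$ are $O\big((|\tau|+|\vartheta'|)^{-1}\big)$. Their norm in $L^{1/\eta}$ is $O(|\vartheta'|^{\eta-1})$. For a contact, $E_{d/2}\,g^{\mathrm{in}}$ and its derivatives have norm $O(|k|^{-\eta/2})$, which is $O(|k|^{-\eta/2}|\vartheta'|^{\eta-1})$.

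\emph{Last vertex.} Let $\varsigma:=(1+|k|r)^{-1/2}$. For a contact, only active channels contribute, so
\[
|g^{\mathrm{out}}(\tau')|\lesssim\varsigma\,\max\big(1,(|k|r)^{-\nl}\big)\,e^{|\tau'|}.
\]
This gives the second line, because $|k|^{-(1-\eta)/2}|\vartheta'|^{\eta-1}=R^{(1-\eta)/2}Y^{\eta-1}$. For a diffractive vertex we claim that
\begin{equation}\label{eq:out}
|g^{\mathrm{out}}(\tau')|=\Big|\int_\cC E_r(\tau)\,v_j(\tau-\tau',\vartheta)\diff\tau\Big|\lesssim\frac{\varsigma}{\varsigma+|\vartheta|+\min(|\tau'|,1)} .
\end{equation}
If $|k|r\leq1$, then $E_r$ and $\partial_\tau E_r$ are uniformly bounded, and \eqref{eq:cauchy} shows that the integral is $O(1)$. If $|k|r\geq1$, then $|E_r|+\varsigma|\partial_\tau E_r|\lesssim e^{-c|\tau|^2/\varsigma^2}$. Splitting at $|\tau-z|=\varsigma$, one finds that the Cauchy integral of $E_r$ at $z=\tau'-i\vartheta$ is $O(\varsigma/(\varsigma+|z|))$. The other terms in \eqref{eq:cauchy} contribute $O(\varsigma)$. This proves \eqref{eq:out}.

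Estimating either factor by its supremum, we obtain
\begin{align*}
\|E_{d/2}\,g^{\mathrm{out}}\|_{1/(1-\eta)}&\lesssim\min\big(\varsigma,|k|^{-1/2}\big)^{1-\eta}\,(1+|\vartheta|/\varsigma)^{-\eta}\\
&\lesssim\big(|k|(1+r)\big)^{(\eta-1)/2}\,(1+U)^{-\eta},
\end{align*}
where we used $U\leq|\vartheta|/\varsigma$. This gives the first line.
\end{proof}

Only finitely many values of $\eta$ will be used, among them $\eta=1/2$. We fix $k_1$ so large that $\sum_\gamma C_n(k)$ is bounded for $k\geq k_1$, also after the enlargements of $C$ made below. For such $k$, the proof above shows that the series for $E_{d_{jj'}/2}^{-1}G_{jj'}$ converges in $L^2(\cC)$. Its sum solves \eqref{eq:g}--\eqref{eq:G}.

\begin{proposition}[Generalized eigenfunctions at high energy]\label{prop:series}\mbox{}\\
For $k>k_1$ and $\omega\notin\cE$, the function $\psi=\psi^0+\sum_\gamma\psi_\gamma$ is an admissible solution of $\HP\psi=k^2\psi$. If $f\in\So$ and $\operatorname{supp}\hat f\subset\{k>k_1\}$, then $\Omega f=\Op(\psi)f$.
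\end{proposition}

\begin{proof}
\emph{Step 1: the equation away from half-lines.} For $\theta\notin\cE\cup\{\omega\}$ the density $g_j$ is smooth, and $(\partial_\theta+i\alpha_j)g_j=i\partial_\tau g_j$. We also have
\[
\big(\partial_r^2+r^{-1}\partial_r-r^{-2}\partial_\tau^2+k^2\big)e^{ikr\cosh\tau}=0 .
\]
Integration by parts in $\tau$ shows that $u_j$ solves the equation where $\theta_j\notin\cE\cup\{\omega\}$. It also shows that the value and the covariant normal derivative of $u_j$ on a half-line issuing from $x_j$ are
\begin{equation}\label{eq:data}
P_j(x)\int_\cC\big(1,\;k\sinh\tau\big)\,e^{ikr_j\cosh\tau}\,g_j(\tau,\theta_j)\diff\tau .
\end{equation}

\emph{Step 2: the jumps cancel.} Take an oriented line with direction $\phi\in\cE$, and label the poles on it $x_1,x_2,\dots$ in order. Between $x_l$ and the next pole (or infinity), the left and right Cauchy data of $u_1+\dots+u_l$ are given by \eqref{eq:data} with $j=l$ and the densities
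\[
S_l^\pm=g_l(\cdot,\phi\pm0)+e^{\pm i\pi\alpha_l}\,P_{l,l-1}\,e^{ikd_{l,l-1}\cosh\tau}\,S_{l-1}^\pm .
\]
The last term is absent for $l=1$. By \eqref{eq:G} and our convention for $P_{jj'}$,
\[
P_{l,l-1}\,e^{ikd_{l,l-1}\cosh\tau}\,S_{l-1}^+=\sum_{l'<l}G_{ll'}=:G_l .
\]
By \eqref{eq:plemelj}, $g_l(\cdot,\phi+0)-g_l(\cdot,\phi-0)=-2i\sin(\pi\alpha_l)\,G_l$. Therefore $S_l^+=S_l^-$, by induction on $l$.

The half-line $\theta_j=\omega$ meets no other pole. Across it the Cauchy data of $\psi^0$ jump by
\[
2i\sin(\pi\alpha_j)\,P_j(x)\,e^{ikr_j}\,\psi^0(x_j,\xi)\,(1,0).
\]
By Plemelj's formula, the first term of \eqref{eq:g} produces the opposite jump. Hence $\psi$ solves the equation on $\R^2\setminus X$.

\emph{Step 3: the boundary conditions.} Fix $j$ and a direction $\phi$. Let $u$ and $G$ be the sums of $u_{j'}$ and of $G_{jj'}$ over the $j'$ with $\phi_{jj'}=\phi$. By Step 2, $u$ is a solution in a small disc around $x_j$, slit along $\theta_j=\phi$. In this slit disc, with $\vartheta=[\theta_j-\phi]$,
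\[
u=P_j(x)\,e^{-i\alpha_j(\vartheta-\pi)}\int_\cC e^{ikr_j\cosh(\tau'-i\vartheta)}\,G(\tau')\diff\tau' .
\]
Indeed, both sides are solutions, and they have the same Cauchy data on $\vartheta=\pi$ by \eqref{eq:data}. The integral converges for small $r_j$ because of the decay of $G$.

We now integrate \eqref{eq:AB} against $G$, sum over $\phi$, and use \eqref{eq:AB} with $\tau'=0$ for $\psi^0$. Near $x_j$ this gives
\[
\overline{P_j}\,\psi=\sum_{m\in\Z}c_{jm}\,I_{|m+\alpha_j|}(\kappa r_j)\,e^{im\theta_j}+\sum_{\ell=0,-1}(Tc)_{j\ell}\,K_{|\ell+\alpha_j|}(\kappa r_j)\,e^{i\ell\theta_j},
\]
with $c_{jm}$ defined by \eqref{eq:c} for all $m$. This has the form \eqref{eq:localform}, so $\psi$ is admissible.

The last assertion follows from Lemma \ref{lem:id}. Its hypotheses hold by \eqref{eq:n1}, \eqref{eq:out} and Lemma \ref{lem:chain}.
\end{proof}

\subsection{High energies}\label{sec:high}

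\begin{proposition}[High energies]\label{prop:high}\mbox{}\\
Let $1<p<2/\nl$. If $k_1$ is large and $1-\zeta=\sum_{\lambda\geq4k_1}\varphi_\lambda$, then $\Omega\,(1-\zeta(|\nabla|))$ is bounded in $L^p$.
\end{proposition}

\begin{proof}
The multiplier $\psi^0(x_{j'},\xi)$ is the product of $e^{ix_{j'}\cdot\xi}$ and a piecewise smooth function of $\omega$, so it is bounded in $L^p$. For a chain with first entry $x_{j'}$ we put $\hat f_\gamma:=\psi^0(x_{j'},\cdot)\hat f$.

\emph{Step 1: at most one vertex.} The operator $\Op(\psi^0)$ is bounded by Lemma \ref{lem:geo}. By \eqref{eq:AB} with $\tau'=0$, the first amplitude in \eqref{eq:n1}, multiplied by $e^{ikr_j}$, is the difference between $\psi^{\mathrm{AB}}_{\alpha_j}$ and the one-flux version of $\psi^0$, both evaluated at $x-x_j$. It gives a bounded operator by (K1) and Lemma \ref{lem:geo}. For the second amplitude, $(1-\zeta)Te^{-i\ell'\omega}$ is a Mikhlin multiplier, and $\Op(K_\nu(-ikr))$ is bounded for $0<\nu\leq\nl$ by the two parts of Lemma \ref{lem:dil}.

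\emph{Step 2: a pointwise bound for $n\geq2$.} Fix $0<b_-<1/p<b_+<1$, and let
\[
\cK(u,u'):=\min_\pm|u|^{-b_\pm}|u'|^{b_\pm-1}.
\]
This kernel is homogeneous of degree $-1$, and $\int\cK(1,u')|u'|^{-1/p}\diff u'<\infty$. So it defines a bounded operator on $L^p(\R)$. Moreover, $\cK(1,\cdot)\in L^{p'}(\R)$.

Put $W_{\gamma,\lambda}:=\Op(\psi_\gamma\varphi_\lambda)$. Let $\cM$ be the maximal operator of Lemma \ref{lem:sector}, with the first axis along the first segment of $\gamma$. We claim that
\begin{equation}\label{eq:dom}
|W_{\gamma,\lambda}f(x)|\leq C_n(\lambda)\,\lambda^{-\epsilon_\gamma}\int_\R\cK(r\vartheta,u')\,\cM f_\gamma(r+L_\gamma,u')\diff u',
\end{equation}
except when the last vertex is a contact and $r\leq1/\lambda$. Here $\epsilon_\gamma=0$ if all vertices are diffractive. Otherwise $\epsilon_\gamma=\epsilon:=\frac14\min(b_-,1-b_+)$.

Let $b=b_\pm$. We apply Lemma \ref{lem:chain} with $\eta=b$ if $Y\geq1$, and with $\eta=\max(b,1-b/2)$ if $Y<1$. Then $(1+U)^{-\eta}\leq U^{-b}$ and $Y^{\eta-1}\leq y_b(Y)$, where
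\[
y_b(Y):=Y^{b-1}\quad(Y\geq1),\qquad y_b(Y):=Y^{-b/2}\quad(Y<1).
\]
For a final contact we use $U\leq\pi r\sqrt{k/R}$. Up to a power of $n$, it gives
\[
R^{(1-\eta)/2}\,(1+kr)^{-1/2}\,U^b\lesssim
\begin{cases}
k^{(b-1)/2},&r\geq1,\\
k^{-b/2}(kr)^b(1+kr)^{-1/2},&r\leq1.
\end{cases}
\]
Both expressions are at most $k^{-\epsilon}$. In all cases covered by the claim, $B_\gamma$ and its derivatives are therefore bounded by $C_n(\lambda)\lambda^{-\epsilon_\gamma}U^{-b}y_b(Y)$ for $k\asymp\lambda$.

We decompose smoothly and dyadically in $|\vartheta'|$, that is, in $Y$, and apply Lemma \ref{lem:sector} to each piece. Put $w:=\sqrt{R/\lambda}$ and $U':=|u'|/w$. The sums over dyadic $Y$ satisfy
\begin{equation}\label{eq:sumY}
\sum_{Y\geq1}\frac{Y^{b-1}}{(1+U'/Y)^2}+\sum_{Y<1}\frac{Y^{1-b/2}}{(1+U'Y)^2}\lesssim(U')^{b-1}.
\end{equation}
For the first sum, split at $Y=U'$. For the second, use $(1+U'Y)^{-2}\leq(U'Y)^{b-1}$. Since $w^{-1}U^{-b}(U')^{b-1}\asymp|r\vartheta|^{-b}|u'|^{b-1}$, and $b$ can be either of $b_\pm$, we obtain \eqref{eq:dom}.

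The map $x\mapsto(r+L_\gamma,r\vartheta)$ is injective and preserves area. So the integral in \eqref{eq:dom} defines a sublinear operator which does not depend on $\lambda$ and is bounded in $L^p$, uniformly in $\gamma$. It is also bounded in $L^p(\ell^2)$. This follows from the Fefferman-Stein maximal inequality \cite[Ch.~II]{St93} and from the $\ell^2$-valued extension of bounded linear operators.

\emph{Step 3: the excluded region.} Let the last vertex be a contact and $r\leq1/\lambda$. The amplitude is now bounded by $C_n(\lambda)(\lambda r)^{-\nl}y_b(Y)$. We may replace $R$ in the phase by any $R'\in[L_\gamma,L_\gamma+1/\lambda]$, because $e^{ik(R-R')}$ can be absorbed in the amplitude. Lemma \ref{lem:sector}, \eqref{eq:sumY} and H\"older's inequality give
\[
|W_{\gamma,\lambda}f(x)|\lesssim C_n(\lambda)\,(\lambda r)^{-\nl}\,w^{-1/p}\,\|\cM f_\gamma(R',\cdot)\|_{L^p(\R)},\qquad w\gtrsim\lambda^{-1/2}.
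\]
For a suitable $R'$ the last norm is $O(\lambda^{1/p}\|f\|_p)$. Since $p\,\nl<2$, the $L^p$ norm of $(\lambda r)^{-\nl}$ on $\{r\leq1/\lambda\}$ is $O(\lambda^{-2/p})$. This part of $W_{\gamma,\lambda}$ thus has norm $O\big(C_n(\lambda)\lambda^{-1/(2p)}\big)$.

\emph{Step 4: summation.} By Steps 2 and 3, the norms of $W_{\gamma,\lambda}$ are summable over $\lambda\geq4k_1$ and over all chains with $n\geq2$ which contain a contact. Contact chains with $n=1$ were treated in Step 1.

What remains is $\psi^0$ together with the chains without contacts. By Proposition \ref{prop:series} with $V=\{0\}$, these terms give the wave operator $\Omega^{(\mathrm F)}$ of $\HF$. Let $W$ be the part of it with at most one vertex, and let $f_\lambda:=(\varphi_{\lambda/2}+\varphi_\lambda+\varphi_{2\lambda})(|\nabla|)f$. The intertwining property gives
\[
\varphi_\lambda\big(\sqrt{\HF}\big)\,\Omega^{(\mathrm F)}f=\Omega^{(\mathrm F)}\varphi_\lambda(|\nabla|)f=W\varphi_\lambda(|\nabla|)f+\sum_\gamma W_{\gamma,\lambda}f_\lambda,
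\]
where the sum is over the chains with $n\geq2$ and no contacts. We insert this in \eqref{eq:LP}. We then use the $\ell^2$-valued extension of $W$, the $L^p(\ell^2)$ bound of Step 2, and the Littlewood-Paley inequality for $-\Delta$. This yields
\[
\big\|\Omega^{(\mathrm F)}(1-\zeta(|\nabla|))f\big\|_p\lesssim\Big(1+\sum_\gamma C_n(k_1)\Big)\|f\|_p\lesssim\|f\|_p .\qedhere
\]
\end{proof}

\subsection{Sharpness and conclusion}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Boundedness for $1<p<p_*$ follows from Propositions \ref{prop:low} and \ref{prop:high}, and $\Omega$ is an isometry of $L^2$. We exclude the other exponents.

\emph{Step 1: $2/\nl\leq p<\infty$.} Let $a$ be active with $\nu_a=\nl$, and suppose that $\Omega\So\subset L^p$. Since $r^{-\nu_a}\notin L^p_{\mathrm{loc}}$, the functional $q_a$ vanishes on $\Omega\So$. This functional is continuous in the graph norm of $H$. By Theorem \ref{thm:L2}, $\Omega\So$ is a core for the absolutely continuous part of $H$.

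Define $G\in L^2$ by $q_a\big((H-i)^{-1}g\big)=\langle G,g\rangle$. Then $G$ is orthogonal to the absolutely continuous subspace. So it is a finite combination of eigenfunctions, and $G\in\dom(H)$. Since $q_a$ vanishes on $C_c^\infty(\R^2\setminus X)$, we also have $(\HP+i)G=0$ on $\R^2\setminus X$. Self-adjointness gives $G=0$. Thus $q_a=0$ on $\dom(H)$, which contradicts the choice of $a$.

\emph{Step 2: $2<p<\infty$ and $p\geq2/\nf$.} Suppose that $\Omega$ is bounded in $L^p$, and let $g\in C_c^\infty(\DD_1\setminus X;\C^2)$. Then $\Omega^*g\in L^{p'}$, so its Fourier transform is in $L^p$ by the Hausdorff-Young inequality. Taking an angular Fourier coefficient in \eqref{eq:psilow}, we find
\[
\int_0^1|\langle\psi_m(k),g\rangle|^p\,k\diff k<\infty\qquad\text{for all }m .
\]
Finitely many such $g$ separate the points of $Z$, and the component of $\psi_m$ orthogonal to $Z$ is bounded. Hence $\int_0^1\|\psi_m(k)\|_\cQ^p\,k\diff k<\infty$. This contradicts the lower bound in Lemma \ref{lem:thr}.

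\emph{Step 3: $p=1$ and $p=\infty$.} Fix $x_0\notin X$ and let $S_\varepsilon f(x):=f((x-x_0)/\varepsilon)$. For $f\in\So$ and small $\varepsilon$, Proposition \ref{prop:series} gives
\[
S_\varepsilon^{-1}\Omega S_\varepsilon f(x)=\frac1{2\pi}\int\psi(x_0+\varepsilon x,\xi/\varepsilon)\,e^{-ix_0\cdot\xi/\varepsilon}\,\hat f(\xi)\diff\xi .
\]
Let $x$ vary in a compact set. By \eqref{eq:n1}, \eqref{eq:out} and Lemma \ref{lem:chain}, the contribution of $\psi-\psi^0$ to the integrand is bounded and tends to zero for almost every $\xi$. By density, $S_\varepsilon^{-1}\Omega S_\varepsilon$ converges weakly in $L^2$ to the Fourier multiplier $P(x_0,\omega)$.

If $\Omega$ were bounded in $L^1$ or $L^\infty$, so would be this multiplier. It would then be the Fourier transform of a finite measure, hence continuous. But $P(x_0,\omega)$ is homogeneous of degree zero in $\xi$ and is not constant, so it is discontinuous at $\xi=0$.
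\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
i) For $\HF$ no channel is active, and
\[
\fa_0(u,u)=\|(\nabla+i\Av)u\|_{L^2(\DD_1)}^2+\sum_m\mu_m|u_m|^2 .
\]
A zero mode would satisfy $(\nabla+i\Av)u=0$ around $x_1$. This is impossible because $\alpha_1\notin\Z$.

ii) For $N=1$ a zero mode is a combination of the functions $r_1^{-\nu_a}e^{i\ell\theta_1}$ in active channels. So $\nf\leq\nl$.

iii) Here $\nl=\max_j\alpha_j$. Consider the spin-down Aharonov-Casher functions $u=\bar x^{\,n}\prod_jr_j^{-\alpha_j}$, with $n$ an integer and $0\leq n\leq\Phi$ (cf.\ \cite{GS04,Pe05}). They are annihilated by $\boldsymbol\sigma\cdot(-i\nabla+\Av)$. Near $x_j$, the function $\overline{P_j}u$ is $r_j^{-\alpha_j}$ times an antiholomorphic function, so \eqref{eq:bc} holds. Thus $u$ is a zero mode with decay rate $\Phi-n$.

If $\Phi$ is an integer, the rate $1$ occurs, and $\nf=1$. If $\Phi>1$ is not an integer, the rates $\phi$ and $1+\phi$ occur. Then $\nf=\max(\phi,1-\phi)$, which is the largest value that $\min(\mu_m,2-\mu_m)$ can take.
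\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disp}]
By Theorem \ref{thm:L2}, $F(H)P_{\mathrm{ac}}(H)=\Omega F(-\Delta)\Omega^*$. By Theorem \ref{thm:Lp}, $\Omega$ is bounded in $L^p$, while $\Omega^*$ is bounded in $L^{p'}$ and in $L^2$. The claims follow from the corresponding free estimates.
\end{proof}

\appendix
\section{Three estimates from harmonic analysis}\label{app}
Throughout the appendix $1<p<\infty$.

\begin{lemma}[Transported plane wave]\label{lem:geo}\mbox{}\\
The operator $\Op(\psi^0)$ is bounded in $L^p$.
\end{lemma}

\begin{proof}
Restrict $\omega$ to a quadrant. Then $e^{-i\Phi\omega}P(x,\omega)$ is a unimodular step function of $\omega$, with jumps only at $\omega=\theta_j(x)$. So it can be written as
\[
c_0(x)+\sum_jc_j(x)\operatorname{sgn}\big((x-x_j)^\perp\cdot\xi\big)
\]
with bounded measurable $c_j$. The restriction of $e^{i\Phi\omega}$ to a quadrant is an $L^p$ multiplier. After a translation, it remains to bound
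\[
\Op\big(e^{ix\cdot\xi}\operatorname{sgn}(x^\perp\cdot\xi)\big)f(x)=\frac1{i\pi}\,\mathrm{p.v.}\!\int_\R f\big((1+iy)x\big)\frac{\mathrm dy}y .
\]
Since $\|f((1+iy)\,\cdot)\|_p=(1+y^2)^{-1/p}\|f\|_p$, the part $|y|>1$ is bounded.

For the part $|y|\leq1$ we use the isometry $f\mapsto e^{2\operatorname{Re}z/p}f(e^z)$ onto $L^p(\C/2\pi i\Z)$. Up to an absolutely convergent integral of translations, the operator becomes the local Hilbert transform along the curve
\[
y\mapsto\log(1+iy)=iy+y^2/2+O(y^3).
\]
The local Hilbert transform along a smooth plane curve with nonzero curvature at the origin is bounded in $L^p(\R^2)$ \cite{SW78}. Its kernel has compact support, so the bound passes to the cylinder.
\end{proof}

The operator in the second part of the next lemma is of the type used in \cite{CMY19,Ya20a}.

\begin{lemma}[Dilation-invariant bounds]\label{lem:dil}\mbox{}
\begin{enumerate}[i)]
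\item Let $0\leq\nu\leq1$ and $r>0$. Let $b(\xi)$ be supported in $k\leq C/r$, with derivatives of order $l\leq3$ bounded by $(kr)^{-\nu}k^{-l}$. Then $|\hat b(y)|\lesssim r^{-\nu}(r+|y|)^{\nu-2}$. For every real $\nu<2/p$, the kernel $|x|^{-\nu}(|x|+|y|)^{\nu-2}$ defines a bounded operator in $L^p$.
\item Let $b(z)$ be supported in $z\geq1$, with $|b^{(l)}(z)|\leq z^{-1/2-l}$ for all $l$ up to a fixed large order. Then $\Op\big(e^{ikr}b(kr)\big)$ is bounded in $L^p$, uniformly in $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A dyadic decomposition gives $|\hat b(y)|\lesssim\sum_{\lambda\lesssim1/r}(\lambda r)^{-\nu}\lambda^2(1+\lambda|y|)^{-3}$, which implies the first claim. The kernel in the second claim is radial in both variables and homogeneous of degree $-2$. It is bounded in $L^p$ by Minkowski's inequality, because $\int_0^\infty(1+\rho)^{\nu-2}\rho^{1-2/p}\diff\rho<\infty$.

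ii) Put $\rho=|y|$. The kernel is a multiple of
\[
\int e^{i(kr-y\cdot\xi)}\,b(kr)\diff\xi=2\pi\int_0^\infty e^{ikr}\,b(kr)\,J_0(k\rho)\,k\diff k .
\]
If $\rho/r\notin[1/2,2]$, the gradient of the phase has size $r+\rho$. Three integrations by parts on each dyadic piece bound the kernel by $Cr(r+\rho)^{-3}$. This is the case $\nu=-1$ of i).

For the rest we insert a smooth cutoff to $\rho/r\in[1/4,4]$. By scaling and the bounded overlap of dyadic annuli, we may also localize smoothly to $r\asymp1$. For $z\geq1/4$ we have $J_0(z)=\sum_\pm e^{\pm iz}b_\pm(z)$, with symbols $b_\pm$ of order $-1/2$. The phase $k(r+\rho)$ gives a bounded kernel. The phase $k(r-\rho)$ gives a one-dimensional pseudodifferential operator of order zero acting on the angular mean of $f$, which is bounded in $L^p$ \cite[Ch.~VI]{St93}.
\end{proof}

For $f$ on $\R^2$ put $f^\sharp(\rho,u):=|f(\rho e^{iu/\rho})|$ if $|u|<\pi\rho$, and $f^\sharp:=0$ elsewhere in $\R^2$. Then $\|f^\sharp\|_p=\|f\|_p$. We denote by $\cM f$ the Hardy-Littlewood maximal function, in the first variable, of the function $|f|+f^\sharp$ on $\R^2$. The next proof uses the angular decomposition of Seeger, Sogge and Stein \cite{SSS91}.

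\begin{lemma}[Waves in a sector]\label{lem:sector}\mbox{}\\
Let $R,\lambda>0$ and $0<\delta\leq\pi$. Let $b(\xi)$ be supported in $\{\lambda/2\leq k\leq2\lambda,\ |\omega|\leq2\delta\}$, with $|(\lambda\partial_k)^l(\delta\partial_\omega)^{l'}b|\leq1$ for $l+l'\leq8$. Put $Y:=\delta\sqrt{\lambda R}$ and $w:=\sqrt{R/\lambda}$. Then
\[
\Big|\int e^{ikR}\,b(\xi)\hat f(\xi)\diff\xi\Big|\lesssim\frac{\min(1,Y)}{w}\int_\R\frac{\cM f(R,u')}{\big(1+\min(Y,1/Y)\,|u'|/w\big)^2}\diff u' .
\]
\end{lemma}

\begin{proof}
We estimate $K(y):=\int e^{i(kR-y\cdot\xi)}b(\xi)\diff\xi$.

Let $Y\leq1$. The factor $e^{ikR(1-\cos\omega)}$ satisfies the same bounds as $b$, up to constants. Integrating by parts with $\lambda\partial_{\xi_1}$ and $\lambda\delta\,\partial_{\xi_2}$, we get
\begin{equation}\label{eq:plate}
|K(y)|\lesssim\lambda^2\delta\,\big(1+\lambda|y_1-R|+\lambda\delta|y_2|\big)^{-8}.
\end{equation}
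Since $\lambda\delta=Y/w$, the claim follows by integrating first in $y_1$.

Let $Y\geq1$. We split $b$ into sectors of width $(\lambda R)^{-1/2}$ around equally spaced unit vectors $e_m$. By \eqref{eq:plate},
\[
|K(y)|\lesssim\frac\lambda w\sum_mD_m^{-8},\qquad D_m:=1+\lambda|y\cdot e_m-R|+|y\cdot e_m^\perp|/w .
\]
Write $y=\rho e^{i\phi}$ with $|\phi|\leq\pi$, and let $\phi_m$ be the angle between $y$ and $e_m$. We have
\[
|\rho-R|\leq|y\cdot e_m-R|+|y\cdot e_m^\perp|^2/R,\qquad(\rho+R)\,\phi_m\lesssim|y-Re_m|\lesssim wD_m .
\]
Since $w\leq R\delta$, it follows that
\[
1+\lambda|\rho-R|\lesssim D_m^2,\qquad1+\frac{\rho|\phi|}{R\delta}\lesssim D_m,\qquad1+\sqrt{\lambda R}\;\phi_m\lesssim D_m .
\]
The last inequality gives $\sum_mD_m^{-2}\lesssim1$. As $R\delta=wY$, we conclude that
\[
|K(y)|\lesssim\frac\lambda w\,\big(1+\lambda|\rho-R|\big)^{-2}\Big(1+\frac{\rho|\phi|}{wY}\Big)^{-2}.
\]
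The claim follows by using the coordinates $(\rho,u')=(\rho,\rho\phi)$ and integrating first in $\rho$.
\end{proof}

\end{document}
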